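\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem-bu}{Theorem~\ref{thm:bu}}
\newtheorem*{theorem-cubic}{Theorem~\ref{thm:cubic}}
\newtheorem*{theorem-cubature}{Theorem~\ref{thm:cubature}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Borsuk--Ulam theorems, cubature, and the exponent $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd continuous map $f\colon S^n\to\R^k$, the origin is a weighted average of the values of $f$ on a set of diameter less than $\pi$. We ask how close to $\pi/2$ this diameter can be taken. Earlier Borsuk--Ulam theorems give diameter $\pi/2+o(n^{-1/2})$ for codomains of dimension linear in $n$. We obtain this diameter for all $k\le n^{5/2}/(\log n)^{O(1)}$, and we show that it fails for $k\ge n^{5/2}$. This determines the largest admissible codomain up to a power of $\log n$.

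The main tool is a cubature theorem for arbitrary bounded maps, in which the nodes have almost nonnegative inner products.
\end{abstract}

\maketitle

\section{Introduction}

An odd map $f\colon S^n\to\R^k$ with $k>n$ need not vanish, although its values at two antipodes always average to zero. Adams, Bush, and Frick~\cite{ABF} showed that the origin is also a weighted average over a set of smaller diameter. Let $r(n,k)$ be the least $r$ such that every odd continuous $f\colon S^n\to\R^k$ admits a set $X\subseteq S^n$ of geodesic diameter at most $r$ with $0\in\conv(f(X))$.

The inclusion $S^n\subseteq\R^{n+1}$ shows that $r(n,k)>\pi/2$ for $k>n$. We study how far $k$ can grow while $r(n,k)$ remains very close to $\pi/2$. The answer involves cubic polynomials and cubature formulas, and we state our results under these headings.

\subsection*{Borsuk--Ulam theorems for large codomains.}

By~\cite[Theorem~3]{ABF} we have $r(n,n+2)=\frac\pi2+\arcsin\frac1{n+1}$. Crabb~\cite{Crabb} proved the same equality for $n<k\le n+2^{\lfloor\log_2(n+1)\rfloor}$. For larger codomains the best published bounds come from projective codes~\cite{ABF2,Crabb}. By the Welch bound, these give nothing below $\frac\pi2+(2n+1)^{-1/2}$ once $k>3n$. Our main theorem goes below this barrier for codomains of dimension almost $n^{5/2}$.

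\begin{theorem}\label{thm:bu}
There are absolute constants $C_0$ and $n_0$ with the following property. Let $n\ge n_0$, $T\ge\log n$, and $1\le k\le n^{5/2}/T^{C_0}$. Then every odd continuous map $f\colon S^n\to\R^k$ admits a set $X\subseteq S^n$ of diameter at most
\[\frac\pi2+\frac1{T\sqrt n}\]
with $0\in\conv(f(X))$.
\end{theorem}

\subsection*{Cubic maps and the optimal exponent.}

The exponent $5/2$ cannot be increased, even for polynomial maps of degree three.

\begin{theorem}\label{thm:cubic}
There is an absolute constant $C_1$ with the following property. Let $d=n+1$, $0<a<1$, and $k\ge d+C_1\frac{a}{1-a^2}\,d^{5/2}$. Then some odd polynomial map $f\colon S^n\to\R^k$ of degree at most three satisfies $0\notin\conv(f(X))$ for all $X\subseteq S^n$ of diameter at most $\frac\pi2+\frac a{\sqrt d}$.
\end{theorem}

Taking $T$ to be a power of $n$ in Theorem~\ref{thm:bu}, and $a$ to be a small constant in Theorem~\ref{thm:cubic}, we locate the threshold.

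\begin{corollary}\label{cor:threshold}
There is an absolute constant $c>0$ such that, for fixed $\alpha>1$ and all large $n$,
\[r(n,\lfloor n^\alpha\rfloor)-\frac\pi2\quad
\begin{cases}
\le n^{-1/2-c(5/2-\alpha)}&\text{if }\alpha<5/2,\\
\ge c\,n^{-1/2}&\text{if }\alpha\ge5/2.
\end{cases}\]
In particular, $r(n,\lfloor n^\alpha\rfloor)=\frac\pi2+o(n^{-1/2})$ if and only if $\alpha<5/2$.
\end{corollary}

For $\alpha\ge 5/2$ the lower bound is matched by projective codes up to a factor $O(\sqrt{\log n})$.

\subsection*{Cubature with almost nonnegative inner products.}

The proof of Theorem~\ref{thm:bu} uses no equivariant topology. It rests on the following statement, in which the map need be neither odd nor continuous. Here $\sigma$ is the uniform probability measure on the sphere.

\begin{theorem}\label{thm:cubature}
There are absolute constants $K$ and $N_0$ with the following property. Let $N\ge N_0$, $L\ge\log^2N$, and $1\le k\le N^{5/2}/L^K$. For every Borel map $F\colon S^{N-1}\to\R^k$ with $|F|\le1$ there is a probability measure $\mu$ on $S^{N-1}$ such that
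\[\Bigl|\int F\,d\mu-\int F\,d\sigma\Bigr|\le N^{-13}
\qquad\text{and}\qquad
(\mu\otimes\mu)\Bigl\{\ip{x}{x'}<-\frac{\log^6N}{L\sqrt N}\Bigr\}\le N^{-60}.\]
\end{theorem}

In Section~\ref{sec:bu} we deduce Theorem~\ref{thm:bu} from Theorem~\ref{thm:cubature}. We prove Theorem~\ref{thm:cubic} in Section~\ref{sec:cubic} and Theorem~\ref{thm:cubature} in Section~\ref{sec:cubature}.

\section{Preliminaries and related work}

We recall the known bounds on $r(n,k)$ and collect the facts from analysis that we need.

\subsection*{Conventions}

The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm of a vector, matrix, or tensor, $\|\cdot\|_{\rm op}$ for the operator norm, and $P_E$ for orthogonal projection onto $E$. The standard Gaussian measure is $\gamma$. The norm $\|\cdot\|_p$ is the $L^p$ norm in all random variables present. The dimensions $n$ and $N$ are assumed large, except in Section~\ref{sec:cubic}.

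\subsection*{Odd maps and projective codes}

The values $r(1,k)$ are determined in~\cite[Theorems~1 and~5]{ABF}, and~\cite[Theorem~2]{ABF} extends the upper bound to higher spheres. That bound was improved in~\cite[Theorem~1]{ABF2}: if $k+1$ unit vectors in $\R^{n+1}$ have pairwise inner products at most $\varepsilon$ in absolute value, then $r(n,k)\le\frac\pi2+\arcsin\varepsilon$. Rotating the code gains at most $n$ further dimensions~\cite[Lemma~3.4]{Crabb}. The Welch bound~\cite{Welch} forces $\varepsilon\ge(2n+1)^{-1/2}$ for $2n+2$ vectors, which is the barrier mentioned above.

Lim, M\'emoli, and Wang study the coindex of Vietoris--Rips thickenings of spheres, which also bounds $r(n,k)$ from above. They analyze it at the diameter of the regular simplex in~\cite{LMW2}. Their Gilbert--Varshamov estimate~\cite{LMW1} gives $r(n,k)\le\pi-\arcsin(k^{-1/n})\le\frac\pi2+C\sqrt{(\log k)/n}$ for $k>n$.

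\subsection*{Spherical harmonics}

Write $\psi=\sum_i\psi_i$ for the decomposition of $\psi\in L^2(S^{m-1})$ into spherical harmonics. By the Funk--Hecke formula, the average of $\psi$ over $\{x\mid\ip xy=\rho\}$ equals $\sum_iG_i(\rho)\psi_i(y)$ in $L^2(dy)$. The Gegenbauer polynomial $G_i$ is given by Laplace's integral $G_i(\rho)=\E(\rho+\sqrt{-1}\sqrt{1-\rho^2}\,\tau)^i$, where $\tau$ is a coordinate of a uniform point of $S^{m-2}$; see~\cite{Muller}. The base of this power has modulus at most one, so
\begin{equation}\label{eq:gegenbauer}
|G_i(\rho)|\le(\rho^2+Cl/m)^{l/2}\qquad\text{for }i\ge l\ge2.
\end{equation}

\subsection*{Gaussian polynomials}

For a Euclidean space $W$, let $\cH_l(W)\subseteq L^2(\gamma)$ be the space of Hermite polynomials of degree $l$. We identify it isometrically with the symmetric tensors in $W^{\otimes l}$. Conditioning on $P_Eg$ then acts as $P_E^{\otimes l}$, and the derivative $\partial_w$ is $\sqrt l$ times contraction with $w$.

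Hypercontractivity states that $\|\psi\|_p\le(p-1)^{l/2}\|\psi\|_2$ for $p\ge2$, if $\psi$ lies in $\cH_l$~\cite{Janson} or is a spherical harmonic of degree $l$~\cite{Beckner}. By Minkowski's inequality this extends to vector-valued $\psi$, and it may be applied successively in independent variables.

The Maurey--Pisier inequality~\cite[Theorem~2.2]{Pisier} states that $\|\Phi(g)-\E\Phi\|_p\le\frac\pi2\|\sum_jg_j'\partial_j\Phi(g)\|_p$ for a smooth map $\Phi$ into a normed space, where $g,g'$ are independent standard Gaussians. For real $\Phi$ this gives
\begin{equation}\label{eq:poincare}
\|\Phi-\E\Phi\|_p\le C\sqrt p\,\|\nabla\Phi\|_p.
\end{equation}
Now let $\Phi$ be a matrix with entries in $\cH_l(W)$. Its coefficient tensor has a row index, a column index, and $l$ further indices. A \emph{flattening} is a matrix obtained by assigning each further index to the rows or to the columns. If each index takes at most $e^p$ values, then
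\begin{equation}\label{eq:chaos}
\bigl\|\,\|\Phi\|_{\rm op}\bigr\|_p\le C(l)\,p^{l/2}\max_{\text{flattenings }\Phi'}\|\Phi'\|_{\rm op}.
\end{equation}
This is the iterated noncommutative Khintchine inequality; see~\cite{BLNH}. Indeed, the Maurey--Pisier and noncommutative Khintchine inequalities replace $\Phi$ by the block row and the block column of its partial derivatives, at the cost of a factor $O(\sqrt p)$, and one repeats this $l$ times.

\subsection*{The F\"ollmer coupling}

Let $M\colon W\to[\frac12,\frac32]$ be smooth, with derivatives of polynomial growth and $\int M\,d\gamma=1$. Let $(x_\tau)_{0\le\tau\le1}$ be a Brownian motion in $W$, and set $M_\tau(x)=\E M(x+x_{1-\tau})$. Define
\begin{equation}\label{eq:follmer}
g=x_1,\qquad u=\int_0^1\nabla\log M_\tau(x_\tau)\,d\tau,\qquad h=g-u.
\end{equation}
After Wiener measure is reweighted by $M(x_1)$, the vector $g$ has law $M\gamma$. By Girsanov's theorem, $h$ has law $\gamma$. This coupling is due to F\"ollmer~\cite{Follmer}.

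\section{A Borsuk--Ulam theorem beyond the Welch bound}\label{sec:bu}

\begin{theorem-bu}
Let $n\ge n_0$, $T\ge\log n$, and $1\le k\le n^{5/2}/T^{C_0}$. Then every odd continuous map $f\colon S^n\to\R^k$ admits a set $X\subseteq S^n$ of diameter at most $\frac\pi2+\frac1{T\sqrt n}$ with $0\in\conv(f(X))$.
\end{theorem-bu}

Theorem~\ref{thm:cubature} provides an approximate zero, and our task is to make it exact. We first put $f$ in the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}. Throughout, $d=n+1$.

\begin{lemma}\label{lem:forster}
It suffices to prove Theorem~\ref{thm:bu} for maps with $|f|=1$ and $\int ff^\intercal d\sigma=I/k$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem we may require $|X|\le k+1$, so by compactness the conclusion passes to uniform limits. We may therefore assume that the coordinates of $f$ are odd polynomials, linearly independent on $S^n$. We may also assume that $f$ has no zero.

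Each set $\{\ip zf=0\}$ with $z\ne0$ is null. By compactness there is $\epsilon>0$ with $\sigma\{|\ip zf|\ge\epsilon\}\ge1-\frac1{2k}$ for all unit $z$. If $\det A=1$, then $|Af|\ge\|A\|_{\rm op}^{1-k}|f|$, and $|Af|\ge\|A\|_{\rm op}|\ip zf|$ for some unit $z$. Hence $\int\log|Af|\,d\sigma-\frac12\log\|A\|_{\rm op}$ is bounded below, and $\int\log|Af|\,d\sigma$ attains a minimum on $\{\det A=1\}$.

At a minimizer, the first variation shows that $\hat f=Af/|Af|$ satisfies $\int\hat f\hat f^\intercal d\sigma=I/k$. Finally, $0\in\conv(\hat f(X))$ if and only if $0\in\conv(f(X))$.
\end{proof}

For a measure $\pi$ on $S^n$, let $\cN_\rho\pi$ be the law of $\rho x+\sqrt{1-\rho^2}\,v$, where $x$ has law $\pi$ and $v$ is a uniform unit vector orthogonal to $x$. Given $1\le L\le d^{1/32}$, let $\cN\pi$ be the average of $\cN_\rho\pi$ over $\rho\in[1-L^{-2},1]$.

\begin{lemma}\label{lem:span}
Let $f$ be as in Lemma~\ref{lem:forster}, with $k\le d^{5/2}$. Let $\pi$ be a probability measure with $\iint\ip x{x'}^{48}d\pi\,d\pi\le Cd^{-12}$. For a uniformly random rotation $O$, with probability at least $2/3$ we have $\int ff^\intercal d(\cN O\pi)\succeq d^{-6}I$.
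\end{lemma}

\begin{proof}
Let $\Psi=ff^\intercal$, so that $|\Psi|=1$. Then
\[\Phi(\rho):=\int\Psi\,d(\cN_\rho O\pi)=\sum_iG_i(\rho)\int\Psi_i\,d(O\pi).\]
The terms are orthogonal as functions of $O$, and $\E|\int\Psi_i\,d(O\pi)|^2=\|\Psi_i\|_2^2\iint G_i(\ip x{x'})\,d\pi\,d\pi$. Let $\Phi_0$ be the sum of the terms with $i\le48$. By~\eqref{eq:gegenbauer} we have $\E|\Phi(\rho)-\Phi_0(\rho)|^2\le Cd^{-12}$. So with probability at least $2/3$, the average of $|\Phi-\Phi_0|$ over $[1-L^{-2},1]$ is at most $Cd^{-6}$.

Let $z$ be a unit vector. If $\rho$ is distributed as a coordinate of a uniform point of $S^n$, then $z^\intercal\Phi_0(\rho)z$ has mean $1/k$. Thus this polynomial of degree at most $48$ has maximum at least $1/k$ on $[-1,1]$. By equivalence of norms and rescaling, the average of its absolute value over $[1-L^{-2},1]$ is at least $cL^{-96}/k\ge cd^{-11/2}$. Since $z^\intercal\Phi z\ge0$, the average of $z^\intercal\Phi z$ is at least $cd^{-11/2}-Cd^{-6}\ge d^{-6}$.
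\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bu}]
Normalize $f$ as in Lemma~\ref{lem:forster}. Put $N=\lceil d/2\rceil$, $L=T^8$, and $\lambda=d^{-6}$. For large $C_0$ we have $k\le N^{5/2}/L^K$ and $\log^2N\le L\le d^{1/32}$.

Choose an $N$-dimensional subspace $V\subseteq\R^d$ and a unit vector $e\perp V$. Let $\pi_1$ be uniform on the unit sphere of $V$, and let $\pi_2$ be uniform on the unit vectors $x\perp V$ with $\ip xe=d^{-1/8}$. Both measures satisfy the hypothesis of Lemma~\ref{lem:span}. After a common rotation, therefore,
\[\Gamma_i:=\int ff^\intercal d(\cN\pi_i)\succeq\lambda I\qquad\text{for }i=1,2.\]
Set $v=\int f\,d(\cN\pi_2)$ and $w=1-\frac\lambda2\ip{\Gamma_1^{-1}v}{f}$, so that $\frac12\le w\le\frac32$. Since $f$ is odd and $\cN\pi_1$ is centrally symmetric, we have $\int wf\,d(\cN\pi_1)=-\frac\lambda2v$.

Apply Theorem~\ref{thm:cubature} on the unit sphere of $V$ to $F(x)=\frac12\int wf\,d(\cN\delta_x)$, and let $\mu$ be the resulting measure. With $q=d^{26}$, sample $x_1,\dots,x_q$ from $\cN\mu$ and $x_1',\dots,x_q'$ from $\cN\pi_2$, all independently. By Chebyshev's inequality, with probability at least $1/2$ we have
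\[\Delta:=\frac1q\sum_iw(x_i)f(x_i)+\frac\lambda{2q}\sum_if(x_i')=O(d^{-13})
\qquad\text{and}\qquad
\Gamma:=\frac1q\sum_if(x_i')f(x_i')^\intercal\succeq\frac\lambda2I.\]
In that case
\[\sum_iw(x_i)f(x_i)+\sum_i\Bigl(\frac\lambda2-\ip{\Gamma^{-1}\Delta}{f(x_i')}\Bigr)f(x_i')=0,\]
and all coefficients are positive because $|\Gamma^{-1}\Delta|=O(d^{-7})$.

It remains to bound the diameter of the sample. Consider two of its points before the perturbation $\cN$. If both come from $\mu$, then Theorem~\ref{thm:cubature} bounds their inner product. If both come from $\pi_2$, their inner product is positive except with probability $e^{-c\sqrt d}$. Otherwise they are orthogonal. The perturbation multiplies the inner product by a number in $[0,1]$ and adds a term of size at most $C\log d/(L\sqrt d)$, except with probability $e^{-c\log^2d}$.

There are $O(d^{52})$ pairs. So with probability $1-o(1)$ all inner products are at least $-C\log^6d/(L\sqrt d)\ge-1/(2T\sqrt n)$, which gives the stated diameter.
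\end{proof}

Applying Theorem~\ref{thm:bu} to a basis gives a statement about signs of odd functions, in the spirit of~\cite[Theorem~4]{ABF}.

\begin{corollary}
Let $n\ge n_0$ and $T\ge\log n$, and consider a space of odd continuous functions $S^n\to\R$ of dimension at most $n^{5/2}/T^{C_0}$. There is a set of diameter at most $\frac\pi2+\frac1{T\sqrt n}$ on which no member of the space is everywhere positive.
\end{corollary}

\section{Diameter bound for cubic maps}\label{sec:cubic}

\begin{theorem-cubic}
Let $d=n+1$, $0<a<1$, and $k\ge d+C_1\frac{a}{1-a^2}\,d^{5/2}$. Then some odd polynomial map $f\colon S^n\to\R^k$ of degree at most three satisfies $0\notin\conv(f(X))$ for all $X\subseteq S^n$ of diameter at most $\frac\pi2+\frac a{\sqrt d}$.
\end{theorem-cubic}

Crabb used odd tensor powers to bound $r(n,k)$ from below~\cite[Section~4]{Crabb}. We compress the third power by a random projection, and test against a cubic polynomial of the kind used in linear programming bounds for codes~\cite{Levenshtein}.

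\begin{proof}
Let $\mathcal K=\conv\{x^{\otimes3}\mid x\in S^n\}$, a centrally symmetric set. Its Gaussian width is at most $C\sqrt d$. Indeed, a trilinear form attains a quarter of its norm on triples from a $\frac14$-net of $S^n$, and there is such a net with at most $9^d$ points. The $M^*$ bound~\cite[Theorem~9.4.2]{Vershynin} states that a random section of codimension $j$ of a set of Gaussian width $w$ has expected diameter at most $Cw/\sqrt j$. Hence, for $j=k-d$, there is a linear map $\Pi\colon(\R^d)^{\otimes3}\to\R^j$ with $|\Xi|^2\le Cd/j$ for all $\Xi\in\mathcal K\cap\ker\Pi$. Define $f(x)=(x,\Pi x^{\otimes3})$.

Put $\varepsilon=a/\sqrt d$. Suppose that $\int f\,d\mu=0$ for a probability measure $\mu$ whose support has diameter at most $\frac\pi2+\varepsilon$. Let $Z$ be the inner product of two independent samples from $\mu$. Then $Z\ge-\varepsilon$, $\E Z=0$, and $v:=\E Z^2=|\int xx^\intercal d\mu|^2\ge1/d$. Therefore
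\[0\le\E\bigl[(Z+\varepsilon)(Z-v/\varepsilon)^2\bigr]=\E Z^3-v(v/\varepsilon-\varepsilon).\]
The tensor $\Xi=\int x^{\otimes3}d\mu$ lies in $\mathcal K\cap\ker\Pi$, and so
\[\frac{Cd}j\ge|\Xi|^2=\E Z^3\ge\frac{1-a^2}{a\,d^{3/2}}.\]
This is impossible when $C_1>C$.
\end{proof}

\section{A connection between cubature and transport}\label{sec:cubature}

\begin{theorem-cubature}
Let $N\ge N_0$, $L\ge\log^2N$, and $1\le k\le N^{5/2}/L^K$. For every Borel map $F\colon S^{N-1}\to\R^k$ with $|F|\le1$ there is a probability measure $\mu$ with $|\int F\,d\mu-\int F\,d\sigma|\le N^{-13}$, such that $\ip x{x'}\ge-\log^6N/(L\sqrt N)$ outside a set of $\mu\otimes\mu$-measure at most $N^{-60}$.
\end{theorem-cubature}

We use the parameters
\[s=L\sqrt N,\qquad t=\sqrt N/L,\qquad\theta=L^{-2},\qquad\Lambda=L^{12},\qquad p=10\Lambda,\qquad\kappa=L^{-K/10}.\]
Thus $N/s=t$ and $\theta N=t^2$. The hypothesis gives $k\le\kappa^2N^{5/2}$, $L\le N^{5/(2K)}$, and $\kappa\ge N^{-1/4}$.

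We write $A\lesssim B$ if $A\le L^CB$ for an absolute constant $C$ \emph{that does not depend on $K$}. We choose $K$ last, so large that each of the finitely many quantities below that is $\lesssim\kappa$ or $\lesssim N^{-1/100}$ is at most $1/L$. An event is \emph{overwhelming} if it fails with probability $O(e^{-10\Lambda})$. By Markov's inequality, $\|A\|_p\lesssim B$ implies that $|A|\lesssim B$ with overwhelming probability.

To see the idea, consider a random vector with independent coordinates, each equal to $\sqrt s$ with probability $1/(s+1)$ and to $-1/\sqrt s$ otherwise. Two such vectors typically have inner product at least $-O(t)$, because only about $2t$ coordinate products are negative and each of these equals $-1$. We turn a Gaussian vector into nearly such a vector one coordinate at a time, as in Lindeberg's method and the invariance principle for polynomials of low influence~\cite{MOO}. The argument has four parts.
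\begin{enumerate}
\item Section~\ref{ssec:one}: Replacing the coordinate in a random direction changes the mean of a normalized function by about $N^{-5/4}$. We cancel this error for $k$ functions using a polynomial of norm about $\sqrt kN^{-5/4}\le\kappa$.
\item Section~\ref{ssec:displacement}: We realize the correction as a small displacement, so that the remaining coordinates stay exactly Gaussian.
\item Section~\ref{ssec:two}: We show that the displacement changes an inner product by a nearly centered amount of variance $\lesssim\kappa^2$.
\item Section~\ref{ssec:iterate}: We iterate and add up these changes.
\end{enumerate}

\subsection{Replacing one coordinate}\label{ssec:one}

Until Section~\ref{ssec:iterate}, fix a Euclidean space $W$ with $t^2\le\dim W\le N$ and a Borel map $F\colon W\to\R^k$ with $|F|\le1$. For a subspace $E\subseteq W$ and $3\le l\le60$, let $A_l\colon\R^k\to\cH_l(E)$ send $z$ to the orthogonal projection of $\ip zF$. With $\epsilon=N^{-16}$, put
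\[B_l=A_l(A_l^\intercal A_l+\epsilon^2I)^{-1}A_l^\intercal.\]
Then $0\preceq B_l\preceq I$, the rank of $B_l$ is at most $k$, and $\|(I-B_l)A_l\|_{\rm op}\le\epsilon$. We choose $E$ so that no direction has much influence on these operators.

\begin{lemma}\label{lem:influence}
There is a subspace $E\subseteq W$ of codimension at most $N/\Lambda^2$ such that $\tr\bigl(B_l(ww^\intercal\otimes I)\bigr)\lesssim k/N$ for all unit vectors $w\in E$ and all $3\le l\le60$.
\end{lemma}

\begin{proof}
The potential $\sum_l\log\det(I+\epsilon^{-2}A_l^\intercal A_l)$ lies in $[0,Ck\log N]$ for every $E$. Passing from $E$ to $E'=E\cap w^\perp$ subtracts $A_l^\intercal(I-P_{E'}^{\otimes l})A_l\succeq A_l^\intercal(ww^\intercal\otimes I)A_l$ from $A_l^\intercal A_l$. By concavity of $\log\det$, the potential drops by at least $\sum_l\tr(B_l(ww^\intercal\otimes I))$. Start from $E=W$, and remove a direction whenever this sum exceeds $C\Lambda^2k(\log N)/N$. The process stops after at most $N/\Lambda^2$ removals.
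\end{proof}

Fix this $E$, and let $Y=W\cap E^\perp$ and $m=\dim E$. Note that $m\ge\frac12\dim W\ge N/(2L^2)$. Let $y$ be a uniformly random unit vector in $E$.

Let $\beta$ equal $\sqrt{s/m}$ with probability $1/(s+1)$ and $-1/\sqrt{sm}$ otherwise, so that $\E\beta=0$ and $\E\beta^2=1/m$. For an independent standard Gaussian $h$ in $W$, write
\[a=\ip hy,\qquad\tilde g=h-ay,\qquad R=|P_Eh|.\]
Let $\eta_y$ be the law of
\begin{equation}\label{eq:replace}
g=R\Bigl(\beta y+\sqrt{1-\beta^2}\,\frac{P_E\tilde g}{|P_E\tilde g|}\Bigr)+P_Y\tilde g,
\end{equation}
and set $\zeta_y(\psi)=\int\psi\,d\eta_y-\int\psi\,d\gamma$.

The measures $\eta_y$ and $\gamma$ differ only in the law of the direction $\omega=P_Eg/|P_Eg|$. Writing $\bar\psi=\E_\gamma[\psi\mid\omega]$ and $c_i=\E G_i(\beta)$, we obtain
\begin{equation}\label{eq:zeta}
\zeta_y(\psi)=\sum_{i\ge3}c_i\bar\psi_i(y).
\end{equation}
Here $c_1=c_2=0$ by the moments of $\beta$. From~\eqref{eq:gegenbauer}, for $i\ge l\ge3$,
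\begin{equation}\label{eq:ci}
c_i^2\le Cs^{l-2}m^{-l}\lesssim N^{-1-l/2}\quad(l\le61),
\qquad
|c_i|\le(Cs/m)^{l/2}\le N^{-l/5}\quad(l\le s).
\end{equation}
If $\psi$ is a polynomial of degree $l$, then $\zeta_y(\psi)$ is a polynomial in $y$ of degree at most $l$ and mean zero. It vanishes if $l\le2$.

\begin{lemma}\label{lem:variance}
If $3\le l\le61$ and $\psi$ is orthogonal to all polynomials of degree less than $l$, then $\E_y\zeta_y(\psi)^2\lesssim N^{-1-l/2}\|\psi\|_2^2$.
\end{lemma}

\begin{proof}
The terms of~\eqref{eq:zeta} with $i\ge l$ are covered by~\eqref{eq:ci}. For $3\le i<l$ put $j=\lceil(l-i)/2\rceil$. Let $\varphi$ be a homogeneous harmonic polynomial of degree $i$ on $E$, of unit norm on the sphere. Then
\[\varphi(\omega)=\varphi(P_Eg/\sqrt m)\,(1+x)^{-i/2},\qquad x=|P_Eg|^2/m-1.\]
Replace $(1+x)^{-i/2}$ by its Taylor polynomial of degree $j-1$. This approximates $\varphi(\omega)$ in $L^2(\gamma)$, with error $O(m^{-j/2})$, by a polynomial of degree less than $l$. Hence $\|\bar\psi_i\|_2\le Cm^{-j/2}\|\psi\|_2$, and $c_i^2\|\bar\psi_i\|_2^2\lesssim N^{-1-i/2-j}\|\psi\|_2^2\le N^{-1-l/2}\|\psi\|_2^2$.
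\end{proof}

Let $\zeta_{y,l}\in\cH_l(E)$ represent the functional $\zeta_y$ on $\cH_l(W)$, and define the correcting polynomial
\[\xi_y=\sum_{l=3}^{60}\xi_{y,l},\qquad\xi_{y,l}=-\frac{1-\theta}\theta B_l\zeta_{y,l}.\]
It has degree at most $60$ in each of $y$ and $g$, and $\E_y\xi_y=0$. Lemma~\ref{lem:variance} and $B_l^2\preceq B_l$ give
\begin{equation}\label{eq:cov}
\E_y\,\xi_{y,l}\xi_{y,l}^\intercal\preceq L^CN^{-1-l/2}B_l.
\end{equation}
In the norms that follow, $g$ is a standard Gaussian independent of $y$. Taking traces in~\eqref{eq:cov} and using hypercontractivity, we get
\begin{equation}\label{eq:xi}
\|\xi\|_{p\Lambda}+\|\nabla\xi\|_{p\Lambda}\lesssim\sqrt kN^{-5/4}\le\kappa.
\end{equation}

Fix a smooth $\chi\colon\R\to[-\frac14,\frac14]$ with bounded derivatives that equals the identity on $[-\frac18,\frac18]$. Then
\[M_y=1+\chi(\xi_y)-\int\chi(\xi_y)\,d\gamma\]
is a probability density with values in $[\frac12,\frac32]$. Since $|\chi(x)-x|\le|8x|^\Lambda$, the bound~\eqref{eq:xi} gives
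\begin{equation}\label{eq:clip}
\|M-1-\xi\|_p\le e^{-\Lambda}.
\end{equation}

\begin{lemma}\label{lem:error}
The measure $\nu_y=(1-\theta)\eta_y+\theta M_y\gamma$ satisfies $\E_y|\int F\,d\nu_y-\int F\,d\gamma|\le N^{-15}$.
\end{lemma}

\begin{proof}
Let $F_{>60}$ be the part of $F$ of Hermite degree greater than $60$. The difference of the integrals is
\[(1-\theta)\Bigl(\zeta_y(F_{>60})+\sum_{l=3}^{60}A_l^\intercal(I-B_l)\zeta_{y,l}\Bigr)+\theta\int F\,(M_y-1-\xi_y)\,d\gamma.\]
By Lemma~\ref{lem:variance} and~\eqref{eq:clip}, its $L^2(dy)$ norm is $\lesssim N^{-63/4}+\epsilon\sqrt kN^{-5/4}+e^{-\Lambda}$.
\end{proof}

\subsection{The correcting displacement}\label{ssec:displacement}

\begin{definition}
A \emph{move} in direction $y$ consists of a random type and two random vectors $h,g\in W$. With probability $\theta$ it is a \emph{tilt}, and $(h,g)$ is the F\"ollmer coupling~\eqref{eq:follmer} for $M_y$. Otherwise $(h,g)$ is given by~\eqref{eq:replace}, and the move is a \emph{jump} if $\beta>0$ and a \emph{rest} if $\beta<0$.
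\end{definition}

The vector $g$ has law $\nu_y$, while $h$ is a standard Gaussian independent of the type. Define $a$, $\tilde g$, and $R$ from $h$ as before. In every move,
\begin{equation}\label{eq:move}
g=u+by+\varrho P_E\tilde g+P_Y\tilde g.
\end{equation}
For a tilt we have $u=g-h\in E$, $b=a$, and $\varrho=1$. For a jump or a rest we have $u=0$, $b=\beta R$, and $\varrho^2=(1-\beta^2)/(1-a^2/R^2)$. By~\eqref{eq:follmer}, \eqref{eq:xi}, and Jensen's inequality, $\|u\|_p\lesssim\kappa$.

For a tilt, set $U_y(g)=M_y(g)\,\E[u\mid g]$. To compute it, let $\tau$ be uniform in $[0,1]$, let $v,v^*,v^{**}$ be independent standard Gaussians, and put
\[x=\tau g+\sqrt{\tau(1-\tau)}\,v,\qquad g^*=x+\sqrt{1-\tau}\,v^*,\qquad g^{**}=x+\sqrt{1-\tau}\,v^{**}.\]
If $g$ is a standard Gaussian, then so are $g^*$ and $g^{**}$. Write $\E^*$ for the average over $\tau,v,v^*,v^{**}$. Given its endpoint, the path in~\eqref{eq:follmer} is a Brownian bridge, so
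\begin{equation}\label{eq:U}
U_y(g)=\E^*\Bigl[\frac{M_y(g)\,\chi'(\xi_y(g^*))}{M_{y,\tau}(x)}\,\nabla\xi_y(g^*)\Bigr].
\end{equation}
In particular $\|U\|_p\lesssim\kappa$. The next lemma says that the gradient of $\xi_y$ is spread over many directions as $y$ varies.

\begin{lemma}\label{lem:spread}
Define $H(g)^2=\sup_{|w|=1}\E_y\bigl(|\partial_w\xi_y(g)|^2+|\nabla\partial_w\xi_y(g)|^2\bigr)$. Then $\|H\|_p\lesssim N^{-1/2}$.
\end{lemma}

\begin{proof}
We treat each degree $l$ separately, and write $B_l=\sum_{i\le k}\varphi_i\varphi_i^\intercal$. By~\eqref{eq:cov}, the contribution to $H(g)^2$ is $\lesssim N^{-1-l/2}$ times the sum of the squared operator norms of the matrices
\[w\mapsto(\partial_w\varphi_i(g))_{i\le k}\qquad\text{and}\qquad w\mapsto(\nabla\partial_w\varphi_i(g))_{i\le k}.\]
Up to constants, each of their flattenings is the map that contracts a tensor $Q\in E^{\otimes j}$ with all the $\varphi_i$, for some $1\le j\le l$. Its squared norm is $\sup_{|Q|=1}\tr(B_l(QQ^\intercal\otimes I))$.

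For $j=1$ this is $\lesssim k/N\le N^{3/2}$, by Lemma~\ref{lem:influence}. For $j\ge2$ it is at most $\min(k,N^{l-2})$. Multiplying by $N^{-1-l/2}$ gives $\lesssim N^{-1}$ in every case: when $j\ge 2$, use $N^{l-2}$ for $l\le4$ and $k\le N^{5/2}$ for $l\ge5$. Now apply~\eqref{eq:chaos}.
\end{proof}

\begin{lemma}\label{lem:drift}
For independent standard Gaussians $g$ and $g'$, we have
\[\|\E_yU_y(g)\|_p\lesssim\kappa N^{-1/2}\qquad\text{and}\qquad\|\E_y\ip{U_y(g)}{U_y(g')}\|_p\lesssim\kappa N^{-1/2}.\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:spread} and~\eqref{eq:xi} hold equally with the exponent $2p$, so we may apply H\"older's inequality to products of two factors. Write the fraction in~\eqref{eq:U} as $1+\Delta$. Then $\|\Delta\|_{2p}\lesssim\kappa$ by~\eqref{eq:xi}. Since $\E_y\nabla\xi_y=0$, pairing with a unit vector and applying Cauchy--Schwarz gives
\[|\E_yU_y(g)|\le\E^*\bigl[\|\Delta\|_{L^2(dy)}H(g^*)\bigr].\]
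This proves the first bound.

Differentiating~\eqref{eq:U} gives
\[|\partial_wU_y(g)|\le C\,\E^*\Bigl[|\nabla\partial_w\xi_y(g^*)|+|\nabla\xi_y(g^*)|\bigl(|\partial_w\xi_y(g)|+|\partial_w\xi_y(g^*)|+|\partial_w\xi_y(g^{**})|\bigr)\Bigr].\]
The $L^4(dy)$ and $L^2(dy)$ norms of polynomials of bounded degree are comparable, so
\[\sup_{|w|=1}\|\partial_wU(g)\|_{L^2(dy)}\le C\,\E^*\Bigl[\bigl(1+\|\nabla\xi(g^*)\|_{L^2(dy)}\bigr)\bigl(H(g)+H(g^*)+H(g^{**})\bigr)\Bigr].\]
The right side has $L^p$ norm $\lesssim N^{-1/2}$. Fix $g'$ and put $\Phi(g)=\E_y\ip{U_y(g)}{U_y(g')}$. We have shown that $\|\nabla\Phi\|_p\lesssim N^{-1/2}\|U(g')\|_{L^2(dy)}$.

Moreover $\int U_y\,d\gamma=\E u=\int g\,(M_y-1-\xi_y)\,d\gamma$, because $\E h=0$ and $\xi_y$ has no linear part. Thus $|\int\Phi\,d\gamma|\le e^{-\Lambda}\|U(g')\|_{L^2(dy)}$ by~\eqref{eq:clip}. The second bound follows from~\eqref{eq:poincare} and $\|U\|_p\lesssim\kappa$.
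\end{proof}

\begin{lemma}\label{lem:average}
Let $v_y$ be a vector-valued function with $\E_y|v_y|^2\le1$, and let $\pi_y$ denote either $\eta_y$ or $M_y\gamma$. Then the measure $\E_y[v_y\pi_y]$ has a density with respect to $\gamma$. With overwhelming $\gamma$-probability, this density differs from $\E_yv_y$ by $\lesssim N^{-5/4}$.
\end{lemma}

\begin{proof}
For $M_y\gamma$, the difference is $\E_y[v_y\xi_y(g)]$ up to an error controlled by~\eqref{eq:clip}. By~\eqref{eq:cov} this polynomial has $L^2$ norm $\lesssim N^{-5/4}$, and hypercontractivity applies.

For $\eta_y$, the difference is $\sum_{i\ge3}c_iv_i(\omega)$ by~\eqref{eq:zeta}, where the $v_i$ are the harmonic components of $v$. By~\eqref{eq:ci} and hypercontractivity, the terms with $i\le\Lambda$ have total $L^p$ norm at most
\[L^CN^{-5/4}+\sum_{i\ge7}(\sqrt p\,N^{-1/5})^i\lesssim N^{-5/4}.\]
The sum of the remaining terms has $L^2$ norm at most $N^{-\Lambda/5}$, so it is at most $N^{-2}$ with overwhelming probability.
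\end{proof}

\subsection{Two moves in the same direction}\label{ssec:two}

Let $\Q$ be the joint law of $y$ and of two conditionally independent moves in direction $y$. Primes refer to the second move. Let $D$ be the indicator that both moves are jumps, and put
\[\delta=\ip u{g'}+\ip g{u'}-\ip u{u'}.\]
Then $\delta=0$ unless some move is a tilt. By~\eqref{eq:move},
\begin{equation}\label{eq:recursion}
\ip g{g'}=\varrho\varrho'\ip{\tilde g}{\tilde g'}+bb'+\delta+(1-\varrho\varrho')\ip{P_Yg}{P_Yg'}.
\end{equation}
For a random variable $\psi$, let $\cD[\psi]$ be the density, with respect to $\gamma\otimes\gamma$, of the image of the measure $\psi\Q$ under $(g,g')$. The proof below shows that it exists.

\begin{lemma}\label{lem:pair}
There is an event $\Omega$ with $\Q(\Omega)\ge1-e^{-\Lambda}$ that has the following properties.
\begin{itemize}
\item[(a)] On $\Omega$, the numbers $R^2/m$ and $R'^2/m$ are within $N^{-1/4}$ of $1$, and
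\[|g|^2,|g'|^2\ge m/2,\qquad|\ip{P_Yg}{P_Yg'}|\le t,\qquad|\delta|\le t/\Lambda.\]
\item[(b)] For $|\lambda|\le\Lambda/t$, the function
\[\psi^\lambda=\one_\Omega\,\one\{|\ip g{g'}|\le L^3\sqrt N\}\exp(\lambda\delta-L^7D)\]
satisfies $\cD[\psi^\lambda]\le1+L^{11}/N$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The density for fixed types.} Suppose first that neither move is a tilt, and let $z=\ip\omega{\omega'}$. For fixed $\omega,\omega'$ and uniform $y$, the pair $(\ip y\omega,\ip y{\omega'})$ has density
\[\frac{m-2}{2\pi\sqrt{1-z^2}}\Bigl(1-\frac{\beta^2+\beta'^2-2z\beta\beta'}{1-z^2}\Bigr)_+^{(m-4)/2}\]
at $(\beta,\beta')$. Each marginal has density $(1+O(1/m))\sqrt{m/(2\pi)}\,(1-\beta^2)^{(m-3)/2}$ at $\beta$. By Bayes' formula, the density $\Theta$ of $(g,g')$ given the types is the joint density divided by the product of the marginals. The expression in large parentheses is at most $(1-\beta^2)(1-\beta'^2)(1+4|z\beta\beta'|)$. Hence
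\begin{equation}\label{eq:theta}
\Theta\le\frac{\exp(C/m+2m|z\beta\beta'|)}{\sqrt{(1-z^2)(1-\beta^2)(1-\beta'^2)}}.
\end{equation}
Since $m|\beta\beta'|\le s$, we get $\|\Theta\|_{L^2(\gamma\otimes\gamma)}\le Ce^{Cs^2/m}\le e^{CL^4}$.

If some move is a tilt, the density given the types is at most $9/4$. This is because $M_y\le3/2$, and the law of $g$ in a jump or a rest averages over $y$ to $\gamma$. By Cauchy--Schwarz, every set of pairs $(g,g')$ of $\gamma\otimes\gamma$-measure $O(e^{-3\Lambda})$ therefore has $\Q$-probability at most $e^{-\Lambda}/2$.

\emph{The size of $\delta$.} Under $\Q$, the vectors $h$ and $h'$ are independent standard Gaussians, and $h'$ is independent of $(y,u)$. So with overwhelming probability the bounds on $R,R'$ in (a) hold, $|a|,|a'|\lesssim1$, and
\[|u|,\ |u'|,\ |\ip u{\tilde g'}|,\ |\ip{u'}{\tilde g}|\lesssim\kappa.\]
Call this event $\Omega^0$. We have $\ip u{g'}=\ip u{u'}+b'\ip uy+\varrho'\ip u{\tilde g'}$, and symmetrically. Thus on $\Omega^0$ we have $|\delta|\lesssim\kappa$ if there is no jump, and $|\delta|\lesssim\kappa\sqrt s$ otherwise. In particular $|\delta|\le t/\Lambda$. A jump has probability at most $1/s$, and $\delta\ne0$ requires a tilt, so
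\begin{equation}\label{eq:second}
\cD[\delta^2\one_{\Omega^0}]\lesssim\kappa^2.
\end{equation}

\emph{Typical pairs.} We claim that there is a set $\Sigma$ of pairs $(g,g')$, whose complement has $\gamma\otimes\gamma$-measure $O(e^{-3\Lambda})$, on which
\begin{gather}
|P_Eg|^2,|P_Eg'|^2\ge m/2,\qquad|\ip{P_Yg}{P_Yg'}|\le t,\label{eq:typical}\\
\cD[\one\{\text{some move is a tilt}\}]\le1-(1-\theta)^2+1/N,\label{eq:tiltmass}\\
|\cD[\delta\one_{\Omega^0}]|\lesssim\kappa N^{-1/2}.\label{eq:first}
\end{gather}
The bounds~\eqref{eq:typical} follow from Bernstein's inequality and $\dim Y\le N/\Lambda^2$. For~\eqref{eq:tiltmass}, fix the point $g$ of a tilt and apply Lemma~\ref{lem:average} to $v_y=M_y(g)$ in the variable $g'$. The mean $\E_yM_y(g)$ is within $O(e^{-\Lambda})$ of $1$ with overwhelming probability, by~\eqref{eq:clip}.

For~\eqref{eq:first}, Lemma~\ref{lem:average} with $v_y=U_y(g)$ shows that, with overwhelming probability,
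\[\bigl|\cD[\ip u{g'}]-\theta\ip{\E_yU_y(g)}{g'}\bigr|\lesssim N^{-5/4}|g'|\,\|U(g)\|_{L^2(dy)}\lesssim\kappa N^{-3/4}.\]
The term $\ip g{u'}$ is symmetric, and $\cD[\ip u{u'}]=\theta^2\E_y\ip{U_y(g)}{U_y(g')}$. Since $g$ and $g'$ are independent under $\gamma\otimes\gamma$, Lemma~\ref{lem:drift} gives $|\cD[\delta]|\lesssim\kappa N^{-1/2}$ with overwhelming probability. Finally, $\cD[|\delta|(1-\one_{\Omega^0})]$ has integral $O(Ne^{-5\Lambda})$ by Cauchy--Schwarz. It is therefore at most $1/N$ outside a set of measure $e^{-3\Lambda}$. This proves the claim.

\emph{Conclusion.} Let $\Omega=\Omega^0\cap\{(g,g')\in\Sigma\}$. Then $\Q(\Omega)\ge1-e^{-\Lambda}$, and (a) holds.

For (b) it suffices to consider $(g,g')\in\Sigma$ with $|\ip g{g'}|\le L^3\sqrt N$. By~\eqref{eq:typical} we then have $|z|\le8L^5/\sqrt N$. Now~\eqref{eq:theta} gives $\Theta\le1+CL^{10}/N$ for two rests, and $e^{-L^7}\Theta\le1$ for two jumps. For a jump and a rest, which has probability at most $2/s$, it gives $\Theta\le1+CL^5/\sqrt N$. Together with~\eqref{eq:tiltmass}, this yields $\cD[e^{-L^7D}]\le1+CL^{10}/N$.

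We have $|\lambda\delta|\le1$ on $\Omega^0$, and $\delta=0$ when $D=1$. Hence
\[\one_{\Omega^0}\,e^{\lambda\delta-L^7D}\le e^{-L^7D}+(\lambda\delta+\lambda^2\delta^2)\one_{\Omega^0}.\]
Since $|\lambda|\lesssim N^{-1/2}$, the last term contributes $\lesssim\kappa/N$ by~\eqref{eq:second} and~\eqref{eq:first}.
\end{proof}

\subsection{Iterating the moves}\label{ssec:iterate}

\begin{proof}[Proof of Theorem~\ref{thm:cubature}]
\emph{The construction.} Let $J=N-\lceil t^2\rceil$, $W_0=\R^N$, and $F_0(g)=F(g/|g|)$, with any convention at $g=0$. For $j=1,\dots,J$, apply the preceding construction to $W_{j-1}$ and $F_{j-1}$, draw the direction $y_j$, and put $W_j=W_{j-1}\cap y_j^\perp$.

From any point $g_j\in W_j$ we generate a random point $g_{j-1}\in W_{j-1}$. Draw a type and a standard normal $a_j$ independently, and put $h=g_j+a_jy_j$. For a jump or a rest, define $g_{j-1}$ by~\eqref{eq:replace}. For a tilt, draw it from a fixed Borel version of the conditional law of $g$ given $h$. Set
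\[F_j(g_j)=\E[F_{j-1}(g_{j-1})\mid g_j].\]
Then $|F_j|\le1$, so the construction can continue. All choices can be made measurably, for instance by selecting the directions in Lemma~\ref{lem:influence} from the projections of a fixed dense sequence.

If $g_j$ is a standard Gaussian in $W_j$, the procedure is exactly a move. Thus $\int F_j\,d\gamma=\int F_{j-1}\,d\nu_{y_j}$. Given $y_1,\dots,y_J$, start from a standard Gaussian $g_J\in W_J$, generate the \emph{chain} $g_J,\dots,g_0$, and let $\mu$ be the law of $g_0/|g_0|$. Then $\int F\,d\mu=\int F_J\,d\gamma$, and Lemma~\ref{lem:error} gives
\begin{equation}\label{eq:total}
\E\Bigl|\int F\,d\mu-\int F\,d\sigma\Bigr|\le N^{-14}.
\end{equation}

\emph{Two chains.} Let $\Q_j$ be the joint law of $y_1,\dots,y_j$ and of two conditionally independent chains started from standard Gaussians in $W_j$. We attach the subscript $i$ to the objects of the $i$th step, and write $Z_i=\ip{g_i}{g_i'}$.

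Under $\Q_j$, and given $y_1,\dots,y_{j-1}$, the $j$th step has the law $\Q$ of Section~\ref{ssec:two}. The moves with smaller index depend on that step only through $(g_{j-1},g_{j-1}')$. So if $\Phi\ge0$ is a function of the steps with index less than $j$, then
\[\E_{\Q_j}[\Phi\,\psi_j^\lambda]=\E_{\Q_{j-1}}\bigl[\Phi\,\cD_j[\psi_j^\lambda]\bigr]\le(1+L^{11}/N)\,\E_{\Q_{j-1}}\Phi.\]
By induction, for every $j$ and all $|\lambda|\le\Lambda/t$,
\begin{equation}\label{eq:product}
\E_{\Q_J}\prod_{i\ge j}\psi_i^\lambda\le e^{L^{11}}
\qquad\text{and}\qquad
\E_{\Q_J}\Bigl[(1-\one_{\Omega_j})\prod_{i>j}\psi_i^0\Bigr]\le e^{L^{11}-\Lambda}.
\end{equation}

From now on we work under $\Q_J$. Given the directions, the types, the numbers $a_i,a_i'$, and the vectors $g_J,g_J'$ are all independent. Let $\mathcal E$ be the event that the following hold.
\begin{itemize}
\item[(i)] The two chains contain at most $4t$ jumps and at most $4t^2$ tilts. At most $4t^2/s$ steps pair a jump with a tilt, and at most $\log N$ steps pair two jumps.
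\item[(ii)] All $|a_i|$ and $|a_i'|$ are at most $\log N$, and $|Z_J|\le t\log N$.
\item[(iii)] In each chain, the sum of $a_i^2/m_i-\beta_i^2$ over the jumps and rests in any interval of indices has absolute value at most $1/10$.
\item[(iv)] For every interval of indices, $|\sum a_ib_i'|\le(\sum b_i'^2)^{1/2}\log N$, where both sums run over the steps at which the first chain tilts. The same holds with the chains exchanged, over the steps at which only the second chain tilts.
\end{itemize}
Then $\Q_J(\mathcal E)\ge1-N^{-70}$. Indeed, the first three counts in (i) have means at most half their bounds, so Chernoff's inequality applies. There are $q$ or more double jumps with probability at most $(N/s^2)^q=L^{-2q}$. Items (ii) and (iii) follow from Gaussian tails and Bernstein's inequality; in (iii) the terms are centered, with $\beta_i^2\lesssim N^{-1/2}$ and total variance $\lesssim N^{-1/2}$. In (iv), the sum $\sum a_ib_i'$ is Gaussian of variance $\sum b_i'^2$, given the directions, the second chain, and the types of the first.

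\emph{A deterministic estimate.} Suppose that $\mathcal E$ holds. Let $j\ge0$, and suppose that for every $i>j$ the event $\Omega_i$ holds and $|\delta_i+\dots+\delta_J|\le2t$. We claim that
\begin{equation}\label{eq:claim}
Z_j\ge-Ct\log^5N\qquad\text{and}\qquad|Z_j|\le L^3\sqrt N.
\end{equation}
For a jump or a rest with index $i>j$, Lemma~\ref{lem:pair}(a) and (ii) give
\[\log\varrho_i=\tfrac12(a_i^2/m_i-\beta_i^2)+O\bigl(N^{-1/4}(a_i^2/m_i+\beta_i^2)\bigr).\]
Since $\sum_i1/m_i\le C\log N$, items (ii) and (iii) show that $\sum(a_i^2/m_i+\beta_i^2)\le C\log^3N$. The same holds for the second chain. So the weights $w_i=\prod_{j<l<i}\varrho_l\varrho_l'$ lie in $[\frac12,2]$, and both $\sum_{i>j}|1-\varrho_i\varrho_i'|$ and $\sum_{i>j}|w_{i+1}-w_i|$ are $O(\log^3N)$. Iterating~\eqref{eq:recursion}, we obtain
\[Z_j=w_{J+1}Z_J+\sum_{i>j}w_i\delta_i+\sum_{i>j}w_ib_ib_i'+O(t\log^3N).\]
The first term is $O(t\log N)$. Summation by parts shows that the second is $O(t\log^3N)$.

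In the third term, consider first the steps that contain a tilt. We have $b_i^2\le2s$ for a jump, $b_i^2\le2/s$ for a rest, and $b_i^2\le\log^2N$ for a tilt. By (i) and (iv), the unweighted sum over these steps in any interval of indices above $j$ is $O(t\log^2N)$. Summation by parts bounds their weighted sum by $O(t\log^5N)$.

Among the remaining steps, $b_ib_i'$ is negative only when a jump meets a rest. There are at most $4t$ such steps, and each has $b_ib_i'\ge-2$. The positive products add up to at most $2N/s+2s\log N$. This proves~\eqref{eq:claim}.

\emph{The last bad index.} Call $j$ \emph{bad} if $\Omega_j$ fails or $|\delta_j+\dots+\delta_J|>t$. Suppose that $\mathcal E$ holds and that $j$ is the largest bad index. By~\eqref{eq:claim}, we have $|Z_i|\le L^3\sqrt N$ for all $i\ge j$. By (i), we have $L^7\sum_iD_i\le L^8$.

If $\Omega_j$ fails, it follows that $(1-\one_{\Omega_j})\prod_{i>j}\psi_i^0\ge e^{-L^8}$. If $\Omega_j$ holds, then $|\delta_j|\le t$, so~\eqref{eq:claim} applies to $Z_{j-1}$ as well. In this case $\prod_{i\ge j}\psi_i^\lambda\ge e^{\Lambda-L^8}$ for one of $\lambda=\pm\Lambda/t$. By~\eqref{eq:product} and Markov's inequality, the probability that $\mathcal E$ holds and some index is bad is at most
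\[3N\exp(L^{11}+L^8-\Lambda)\le N^{-70}.\]

If $\mathcal E$ holds and no index is bad, then $Z_0\ge-Ct\log^5N$, and $|g_0||g_0'|\ge N/4$ by $\Omega_1$. Thus the normalized inner product is at least $-\log^6N/(L\sqrt N)$, except with $\Q_J$-probability at most $2N^{-70}$. Applying Markov's inequality to this bound and to~\eqref{eq:total}, we find directions $y_1,\dots,y_J$ for which $\mu$ has both required properties.
\end{proof}

\section{Conclusion}

The largest codomain for which every odd map on $S^n$ captures the origin on a set of diameter $\frac\pi2+o(n^{-1/2})$ has dimension $n^{5/2}$, up to a power of $\log n$. Third moments govern both sides of this statement. A centered measure whose support has such a diameter must have a large third moment, and about $n^{5/2}$ cubic polynomials suffice to detect it. Slightly fewer functions, of any kind, can be made to miss it by small displacements.

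We have not optimized $C_0$, and we do not know whether the logarithmic loss is necessary. Our results also do not determine the order of $r(n,\lfloor n^\alpha\rfloor)-\frac\pi2$ for $1<\alpha<5/2$; they place it between $c\max(n^{-1},n^{\alpha-3})$ and $n^{-1/2-c(5/2-\alpha)}$. Finally, the proof uses that $\int f\,d\mu$ is linear in $\mu$. It therefore gives no bound on the $\mathbb Z/2$-index of the Vietoris--Rips thickenings of $S^n$, and it would be interesting to compare the two problems at these scales.

\end{document}
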